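# Describing a Tournament Takes Almost n Examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear order on $n$ objects can be conveyed by stating its structure and giving $n-1$ pairwise comparisons. Rubinstein (1996) conjectured that no large tournament can be conveyed with fewer. The best known lower bound, due to Alon, is $(1-o(1))n$. We prove that every tournament needs at least $n-O(\log n\log\log n)$ comparisons. This establishes the conjecture up to an almost logarithmic additive term. The exact bound $n-1$ remains open, and we show that it would imply a bound of $n-3$ for tournaments of every size.

---

People often explain a binary relation by describing its structure and then giving examples. A listener who is told that $n$ objects are linearly ordered needs only the $n-1$ comparisons between neighbors to recover all the others. Rubinstein (1996) proposed this economy as one reason why linear orders are so common in natural language.

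Other relations can do better when there are few objects. One example determines a three-cycle, and three determine the regular tournament on five objects. Rubinstein conjectured that such savings disappear for large $n$, even if the listener knows the tournament completely up to the names of the objects.

We show that the savings are at most $O(\log n\log\log n)$. The previous argument leaves room for savings of order $n/\log n$. We do not prove the exact conjecture.

Any set of $n-t$ examples has at least $t$ connected components that are trees. Earlier work confuses the listener by exchanging two isomorphic trees, which requires $t$ to be nearly linear. We rearrange trees that may be entirely different from one another. The difficulty is that the new arrangement must use exactly the same objects, inside a tournament about which nothing is known.

## 1. Describing a Tournament by Examples

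A *tournament* $T$ on a set $V$ of $n$ vertices has exactly one arc between each pair of vertices. A spanning subdigraph $D$ of $T$ is a *certificate* if $T$ is the only tournament on $V$ that contains $D$ and is isomorphic to $T$. The arcs of $D$ are the examples. The isomorphism class is the most informative description that uses no names, so a lower bound for certificates applies to every such description.

Components, trees and forests refer to the underlying undirected graph, and $|F|$ is the number of vertices of $F$. An *embedding* of $F$ in $T$ is an injective map that sends arcs to arcs.

### 1.1. Rigidity

We first record what a certificate rules out.

**Lemma 1.** *A spanning subdigraph $D$ is a certificate for $T$ if and only if every embedding of $D$ in $T$ is an automorphism of $T$. If $D$ is a certificate, then:*

*(i) no two components of $D$ are isomorphic, and*

*(ii) if $F$ is a union of components of $D$, no two embeddings of $F$ in $T[V(F)]$ differ by a transposition.*

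The earlier bound rests on (i). Ours rests on (ii).

### 1.2. The lower bound

**Theorem 1.** *There is an absolute constant $C$ such that every certificate for a tournament on $n\ge 16$ vertices has at least $n-C\log n\log\log n$ arcs.*

This follows from an embedding theorem. Call an oriented forest $F$ *flexible* if every tournament on exactly $|F|$ vertices admits two embeddings of $F$ that differ by a transposition.

**Theorem 2.** *There are constants $m_0$ and $C_0$ with the following property. Suppose that an oriented forest has at most $n$ vertices, where $n\ge16$, and at least $C_0\log n\log\log n$ components, each with more than $m_0$ vertices. Then some union of its components is flexible.*

The theorem does not restrict the degrees, orientations or relative sizes of the components.

### 1.3. What the exact conjecture requires

Although the conjecture concerns large tournaments, it also constrains small ones.

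**Theorem 3.** *If some tournament on $n_0$ vertices has a certificate with at most $n_0-4$ arcs, then for every sufficiently large $n$ some tournament on $n$ vertices has a certificate with at most $n-2$ arcs.*

A single such tournament would therefore refute the conjecture. All proofs are in the Appendix.

## 2. Existing Results on Describability

Alon showed that for every $\varepsilon>0$, certificates for large tournaments have at least $(1-\varepsilon)n$ arcs (see Rubinstein, 1996). Counting non-isomorphic trees in Lemma 1(i) gives the quantitative form $n-O(n/\log n)$. Alon and Ruszinkó (1997) state the conjecture in the form used here and prove that $n\log_2 n$ arcs always suffice. They also report that Fishburn, Kim and Tetali found no exceptions with $n\le7$ beyond the two mentioned above. Kalai (2003) proves a related optimality property of rational choice, measured by learnability.

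A second literature studies trees in tournaments. El Sahili (2004) proved that every tournament on $3s-3$ vertices contains every oriented tree on $s\ge2$ vertices, and we use this throughout. Kühn, Mycroft and Osthus (2011) and Benford and Montgomery (2022) need fewer spare vertices for large trees. Mycroft and Naia (2018) show that almost all oriented trees need none. Our problem allows no spare vertices and no assumption on the trees.

Our construction uses the absorbing method of Rödl, Ruciński and Szemerédi (2006). Shrinking the uncovered set in many stages is the idea of iterative absorption, as in Barber, Kühn, Lo and Osthus (2016).

## 3. Design of the Embedding

Suppose that the selected trees have at most $m$ vertices each. El Sahili's theorem places them one at a time until about $3m$ vertices remain. We set aside some trees to finish the job.

*Covering trees* use up the remaining vertices and borrow other vertices from a prepared set. Afterwards, every vacant vertex lies in that set.

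*Supplier trees* are embedded in advance, except for a small piece attached at one vertex. We place these pieces in $O(\log m)$ stages. In each stage, a *net* of $O(\log\log m)$ pieces trades nearly all current vacancies for vacancies in the common neighborhood of a bounded number of vertices. *Collector* pieces attached at those vertices then bring the number of vacancies down to half its earlier value. Single leaves fill the last few.

## 4. Conclusion

No tournament saves more than $O(\log n\log\log n)$ examples relative to a linear order. Our method cannot reduce this below order $\log n$, because it needs the largest selected tree to be much smaller than the others combined. Going further requires handling a few trees of very different sizes. By Theorem 3, the exact conjecture also requires an argument that applies to small tournaments.

## Appendix A. Theoretical Appendix: Lemmas and Proofs

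A $+$-neighbor is an out-neighbor and a $-$-neighbor is an in-neighbor. We use three facts.

**(F1)** Every tournament on at least $3s$ vertices contains every oriented forest on at most $s$ vertices. This is El Sahili's theorem, applied to a tree containing the forest.

**(F2)** If $v$ has at least $3s$ out-neighbors and $3s$ in-neighbors in a set $U$, then every rooted oriented tree on at most $s$ vertices embeds in $U\cup\{v\}$ with its root at $v$. Apply (F1) separately to the branches joined to the root by outgoing and by incoming arcs.

**(F3)** In a tournament, fewer than $2d+1$ vertices have out-degree less than $d$, and likewise for in-degree. Indeed, among any $h$ vertices one has out-degree at least $(h-1)/2$.

### Proof of Lemma 1.

A permutation $\pi$ of $V$ embeds $D$ in $T$ exactly when the tournament $\pi^{-1}(T)$ contains $D$. Every tournament on $V$ isomorphic to $T$ has this form, which proves the equivalence.

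An automorphism of a tournament cannot exchange two vertices. Exchanging two isomorphic components of $D$ would be such an automorphism, which gives (i). In (ii), extend both embeddings by the identity. Both extensions are automorphisms, so their quotient cannot be a transposition. ∎

### Three preliminary lemmas.

A *piece* of an oriented tree $H$ with *anchor* $x$ is a union $P$ of components of $H-x$ whose arcs to $x$ all have the same direction. Its *sign* is $+$ if these arcs leave $x$ and $-$ otherwise.

Suppose that $H-P$ is embedded with $x$ at $v$ and that $P$ has sign $\sigma$. By (F1), the embedding can be completed inside any set of $3|P|$ unused $\sigma$-neighbors of $v$.

**Lemma 2.** *If $s\ge1$ is an integer and $|H|>2s$, then $H$ has a piece $P$ with $s\le |P|<3s$.*

*Proof.* Root $H$ arbitrarily and let $x$ be a deepest vertex with at least $2s$ proper descendants. The subtree of each child of $x$ has at most $2s$ vertices. For one of the two signs, these subtrees have total size at least $s$. Take a minimal subfamily of that sign with total size at least $s$. ∎

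**Lemma 3.** *Let $m\ge1$ be an integer, and let $X\neq\emptyset$ and $U$ be disjoint vertex sets in a tournament, with $|U|\ge48m$. Every oriented tree $H$ with $|X|/48<|H|\le m$ has an embedding in $X\cup U$ that uses at least $|X|/96$ vertices of $X$.*

*Proof.* Reversing all arcs of the tree and the tournament if necessary, assume that a set $X'\subseteq X$ of at least $|X|/2$ vertices each have at least $|U|/2$ out-neighbors in $U$. Put $s=\lfloor |X|/48\rfloor$. If $s=0$, map a source of $H$ to a vertex of $X'$ and embed the rest among its out-neighbors in $U$ by (F1).

Now suppose that $s\ge1$, so that $s\ge|X|/96$. List the vertices of $H$ so that every arc points forward. Let $y$ be the first vertex whose addition creates a component of the initial segment with more than $s$ vertices. The components that $y$ joins together have at most $s$ vertices each and at least $s$ in total. Choose a union $Q$ of some of them with $s\le|Q|<2s$.

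No arc enters $Q$, and $Q\cup\{y\}$ is connected. Hence the component of $H-Q$ containing $y$ is joined to $Q$ only by arcs into $y$. Every other component of $H-Q$ is joined to $Q$ by a single arc, which leaves $Q$.

By (F3), at most $12m$ vertices of $U$ have fewer than $3m$ in-neighbors or fewer than $3m$ out-neighbors in $U$. Each vertex of $X'$ has at least $|U|/4$ out-neighbors among the other vertices of $U$. One of these other vertices, say $v$, therefore has at least $|X'|/4\ge6s$ in-neighbors in $X'$.

Embed $Q$ among these in-neighbors by (F1). Embed the component containing $y$ in $U$, with $y$ at $v$, by (F2). Embed each remaining component among the unused out-neighbors in $U$ of the appropriate vertex of $X'$. There are always at least $|U|/2-m\ge3m$ of them. ∎

**Lemma 4.** *For every $\varepsilon>0$ there is $\gamma\in(0,1)$ such that every tournament on sufficiently many vertices $N$ contains disjoint sets $A^+,A^-,B$ of a common size $b\ge\gamma N$ satisfying:*

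*(i) every vertex of $A^+\cup A^-$ has in-degree and out-degree at least $N/8$, and*

*(ii) for either sign $\sigma$, if $A'\subseteq A^\sigma$ and $B'\subseteq B$ have size at least $\varepsilon b$, then $w$ is a $\sigma$-neighbor of $v$ for at least a fraction $\frac12-\varepsilon$ of the pairs $(v,w)\in A'\times B'$.*

*Proof.* By (F3), at least $N/2-2$ vertices have both degrees at least $N/8$. Among them choose disjoint sets $W_1,W_2,W_3$ of size $\lfloor N/7\rfloor$. Form the tripartite graph of arcs from $W_i$ to $W_j$ with $i<j$.

We use the following standard consequence of Szemerédi's regularity lemma. There are subsets $W_i'\subseteq W_i$ of a common size at least $\gamma N$ that are pairwise $\varepsilon$-regular. This means that passing to subsets of relative size at least $\varepsilon$ changes the edge density by at most $\varepsilon$.

The arcs in the opposite direction then also form $\varepsilon$-regular pairs. Orient each pair of sets in a direction of density at least $1/2$. The resulting tournament on three sets contains a directed path, which we label $A^+\to B\to A^-$. ∎

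### Proof of Theorem 2.

Set $K=9\cdot2^{12}$ and $\varepsilon=3^{-K-3}$, and take $\gamma$ from Lemma 4. Let $m_0$ and $C_1$ be sufficiently large in terms of these constants. Put $L=\lceil\log_2n\rceil$ and $R=\lceil C_1\ln L\rceil$. Choose $C_0$ so that the forest has at least $RL$ components.

**Step 1: Selecting the trees.** Let $n_i$ count the components with size in $(2^{i-1},2^i]$. Let $a\ge1$ be the least index with $n_1+\dots+n_a\ge Ra$. Then $a\le L$, and minimality gives
$$n_i+\dots+n_a\ge R(a-i+1)\qquad(1\le i\le a).$$
We can therefore choose disjoint groups $G_a,\dots,G_1$ of $R$ components each, where the trees of $G_i$ have size in $(2^{i-1},2^a]$. We show that their union $F$ is flexible.

Write $m=2^a$ and $N=|F|$, so that $N\ge Rm/2$. Since $m>m_0$, we may assume that $a$ is large. Let $M$ be the least power of two that is at least $50\ln a$. For large $m_0$ and $C_1$,
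$$M\ge K+97,\qquad M^2\le a,\qquad 2M/R\le\varepsilon\gamma .$$
Fix a tournament on $N$ vertices and take $A^+,A^-,B,b$ from Lemma 4. The $2M$ smallest trees of each group are *special*. Then
$$\text{the special trees have at most }\varepsilon\gamma N\le\varepsilon b\text{ vertices in total, and }m\le\varepsilon\gamma N. \tag{1}$$

**Step 2: Assigning roles.** Define the integer $J\ge0$ by $M2^J=512m$, and put
$$s_j=2^j,\qquad S_j=M2^{j-12},\qquad z_j=M2^{j-3}.$$
Thus $s_j\le S_j$, $z_j=512S_j$, $z_J=64m$ and $z_{-1}=M/16$.

From each group, designate 96 special trees as *covering trees*. Other special trees are *suppliers*. Each supplier gives one piece to one of the following stages, which will be run in the order listed.

- *Main stage $j$*, for $j=J,J-1,\dots,0$, has $M$ net pieces with sizes in $[s_j,3s_j)$ and $K$ collector pieces with sizes in $[S_j,3S_j)$. Its suppliers come from $G_{a-J+j}$. This index is at least 3, and these trees have more than $4S_j$ vertices, so Lemma 2 applies.
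- Each of $M/16$ *closing stages* has $M$ net pieces and one collector piece, all single leaves.
- The *swap stage* has two collector pieces, both single leaves, and no net.

The closing and swap stages need at most $M^2\le a$ suppliers, so one from each group is enough. No group contributes more than $96+M+K+1\le2M$ trees. All trees without a role are *fillers*.

**Step 3: Placing the anchors.** We map the anchor of each piece of sign $\sigma$ to its own vertex of $A^\sigma$. From now on, a *neighbor* of that anchor means a $\sigma$-neighbor of its image.

By Lemma 4(ii), if $Z\subseteq B$ and $|Z|\ge\varepsilon b$, fewer than $\varepsilon b$ vertices of $A^\sigma$ have fewer than $|Z|/3$ $\sigma$-neighbors in $Z$. By (1), there are at most $\varepsilon b$ anchors. Hence all but at most $2\varepsilon b$ vertices of $A^\sigma$ are *eligible for $Z$*, meaning that they are unused and have at least $|Z|/3$ $\sigma$-neighbors in $Z$.

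For each stage, start with $Z=B$. Place its collector anchors one at a time at eligible vertices, each time replacing $Z$ by the set of neighbors in $Z$ of the new anchor. The final set $Z$ has at least $3^{-K}b$ vertices, and each is a neighbor of every collector anchor of the stage. Then place the net anchors one at a time, each uniformly at random among the vertices eligible for this final $Z$.

Call $w\in B$ *good* if it is a neighbor of at least $M/4$ net anchors in every main and closing stage. By Lemma 4(ii), all but at most $2\varepsilon b$ vertices $w\in B$ are $\sigma$-neighbors of at least $(\frac12-\varepsilon)b$ vertices of $A^\sigma$ for both signs. Such a $w$ is a neighbor of each new net anchor with conditional probability at least $\frac12-3\varepsilon\ge0.4$.

Comparison with a binomial variable and Hoeffding's inequality show that $w$ fails the requirement in a given stage with probability at most $e^{-2(0.15)^2M}\le a^{-2}$. There are at most $2a$ stages and $2/a\le\varepsilon$. We may therefore fix a placement for which all but at most $3\varepsilon b$ vertices of $B$ are good.

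Each net anchor then has at least
$$3^{-K-1}b-3\varepsilon b=6\varepsilon b \tag{2}$$
good neighbors in the set $Z$ of its stage.

**Step 4: Reserving vertices.** Let $c$ be the total size of the covering trees, $p$ the total size of all pieces, and $p_j$ the total size of the pieces of main stage $j$. We reserve the following pairwise disjoint sets of good vertices.

- A set $U$ of size $z_J+c-3m$.
- For main stage $j$, a *fresh set* of size $p_j-(z_j-z_{j-1})$ inside its set $Z$. It includes, for each net anchor, a *private set* of $9s_j$ neighbors, and these private sets are disjoint. There is room because $p_j\ge KS_j+Ms_j=10Ms_j$ and $z_j-z_{j-1}=Ms_j/16$.
- For each closing stage, a fresh set of $M$ vertices inside its set $Z$, consisting of one private neighbor for each net anchor.
- For the swap stage, a fresh set of two vertices inside its set $Z$.

The sizes add up to $c+p-3m$, which is at most $\varepsilon b$ by (1). By (2), the sets can be chosen greedily.

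**Step 5: Embedding everything except the pieces.** Embed each supplier minus its piece, with its anchor at the chosen vertex, avoiding reserved vertices and the other anchors. At most $2\varepsilon\gamma N$ vertices are ever unavailable. Since $N/8-2\varepsilon\gamma N\ge3m$, Lemma 4(i) and (F2) permit this.

The number of unused, unreserved vertices now equals the total size of the fillers plus $3m$. Embed the fillers there one at a time by (F1). This leaves a set $X$ of $3m$ unreserved vertices.

Next embed the covering trees in $X\cup U$, in the order $G_a,\dots,G_1$, deleting used vertices from both sets as we go. At all times, $|X|+|U|$ equals $z_J$ plus the total size of the remaining covering trees. Hence $|U|\ge61m$. Use Lemma 3 while $X$ is nonempty and (F1) afterwards.

We claim that $|X|\le3\cdot2^i$ when we reach $G_i$. This holds for $i=a$. If it holds for $i$, the trees of $G_i$ are large enough for Lemma 3, and the 96 of them multiply $|X|$ by at most $(95/96)^{96}<1/2$. This proves the claim. When we reach $G_1$ we have $|X|\le6$, and each tree removes at least one vertex while any remain. So $X$ is exhausted, and exactly $z_J$ vertices of $U$ are unused.

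**Step 6: The main stages.** At the start of a stage, call an unused vertex *old* if it belongs to $U$ or to the fresh set of an earlier stage. All old vertices are good. We show that main stage $j$ can be completed if it starts with exactly $z_j$ old vertices. By the size of its fresh set, the next stage then starts with exactly $z_{j-1}$.

Take the net pieces in turn. If the anchor has at least $9s_j$ unused old neighbors, embed the piece among them. Otherwise embed it in its private set. Let $Y$ be the set of old vertices that remain unused.

We claim that $|Y|\le72s_j$. Suppose not. Every vertex of $Y$ is a neighbor of at least $M/4$ net anchors, so at least $M/8$ net anchors have at least $|Y|/8\ge9s_j$ neighbors in $Y$. The piece of each such anchor was embedded among old vertices. Together these pieces used at least $Ms_j/8=z_j$ old vertices. Then $Y$ is empty, a contradiction.

Now take the collector pieces in turn. Throughout the stage, at least $z_{j-1}=256S_j$ vertices are unused among the old vertices and the fresh set together. By the claim, at least $256S_j-72s_j\ge9S_j$ of them are fresh. Every fresh vertex is a neighbor of every collector anchor, so each collector piece can be embedded.

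**Step 7: The closing and swap stages.** There are now $M/16$ old vertices. In each closing stage, choose one of them, $w$. Since $w$ is good, it is a neighbor of some net anchor of the stage. Put that anchor's leaf at $w$ and put every other net leaf at its private vertex. One private vertex remains. It lies in $Z$, so the collector leaf can be put there. The stage thus uses its whole fresh set and one old vertex.

After the closing stages, only the two fresh vertices of the swap stage are unused. Each is a neighbor of both anchors of that stage, so the last two leaves can be placed in either order. This gives two embeddings of $F$ that differ by a transposition. ∎

### Proof of Theorem 1.

Let $D$ be a certificate with $t$ tree components. Every other component has at least as many arcs as vertices, so $D$ has at least $n-t$ arcs.

By Lemma 1(i), the number of tree components with at most $m_0$ vertices is bounded by a constant. If at least $C_0\log n\log\log n$ tree components were larger, Theorem 2 would give a flexible union $F$ of components. Applying flexibility to $T[V(F)]$ would contradict Lemma 1(ii). Hence $t=O(\log n\log\log n)$. ∎

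### Proof of Theorem 3.

Let $T_0$ have $n_0$ vertices and a certificate $D_0$ with at most $n_0-4$ arcs. For $k>\max(n_0,4)$, let $T_1$ be the tournament on $v_1,\dots,v_k$ with $v_i\to v_{i+1}$ for $i<k$, and $v_j\to v_i$ whenever $j\ge i+2$. Let $D_1$ consist of the cycle $v_1v_2\cdots v_kv_1$ and the arcs $v_{k-1}\to v_1$ and $v_k\to v_2$.

Every directed path from $v_1$ to $v_k$ in $T_1$ visits all vertices in order, so $T_1$ has only one Hamiltonian cycle. Any embedding of $D_1$ in $T_1$ is therefore a rotation of this cycle. With indices modulo $k$, the arc $v_i\to v_{i+2}$ is present only for $i\in\{k-1,k\}$. The rotation must preserve this pair of indices, so it is the identity.

Form $T$ from $T_0$ and $T_1$ by directing all remaining arcs from $T_0$ to $T_1$, and consider any embedding of $D_0\cup D_1$ in $T$. The image of $D_1$ is strongly connected and has more than $n_0$ vertices, so it spans $T_1$. The embedding is then the identity on $T_1$ and, by Lemma 1, an automorphism on $T_0$. It is thus an automorphism of $T$.

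By Lemma 1, $D_0\cup D_1$ is a certificate. For $n=n_0+k$, it has at most $(n_0-4)+(k+2)=n-2$ arcs. ∎
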